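\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\z}{\mathbf z}
\newcommand{\0}{\mathbf 0}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\NP}{\operatorname{NP}}

\begin{document}

\title[Resolution with one discriminant per dimension]{A resolution of singularities with one discriminant per dimension, with an application to critical integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collins, Greenleaf and Pramanik showed that the critical integrability index of a real-analytic function is the least of its Newton exponents in a class of fractional power series coordinates, and that finitely many explicitly constructed coordinate systems suffice. We give a short proof, including the resolution of singularities on which it rests. A single discriminant, formed from the half-sums of the roots, controls both the roots and their real parts. As a result the resolution takes one Weierstrass preparation per dimension, works only at the origin, and needs no induction on the order of vanishing.
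\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

Many questions in analysis depend on how small a real-analytic function can be near its zeros. Hironaka's theorem \cite{Hir} answers them in principle. For local questions there are more elementary substitutes, due to Bierstone and Milman \cite{BM}, Sussmann \cite{Su}, Parusi\'nski \cite{Pa} and Greenblatt \cite{G1,G2}, among others. In two variables, the work of Varchenko \cite{Va}, Phong and Stein \cite{PS}, and Phong, Stein and Sturm \cite{PSS} expresses the answers through Newton polygons. Collins, Greenleaf and Pramanik \cite{CGP} obtained such a description of the critical integrability index in every dimension, by a resolution algorithm descending from that of Jung \cite{Ju}. The aim of this note is to prove their theorem by a much shorter argument that assumes no resolution or rectilinearization theorem.

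\subsection{Description of the problem}
Let $F$ be a nonconstant real-analytic function, possibly complex-valued, near the origin of $\R^{n+1}$, where $n\ge1$ and $F(\0,0)=0$. We write the variables as $(\x,t)\in\R^n\times\R$. The \emph{critical integrability index} of $F$ is
\[
\mu_0(F):=\sup\bigl\{\mu\ge0 : |F|^{-\mu}\text{ is integrable on some neighborhood of the origin}\bigr\}.
\]
In any coordinate system $\Phi$, the Newton exponent $\delta_0(F;\Phi)$ is an upper bound for $\mu_0(F)$. For $n=1$ some analytic coordinate system gives equality \cite{PSS}, but for $n\geq2$ there may be none \cite{Va}, \cite[\S8]{CGP}. The problem is to find a larger class of coordinates in which equality is always reached.

\subsection{Statement of the results}
The following are Theorems 1.1 and 1.2 of \cite{CGP}.

\begin{theorem}\label{thm1}
After an orthogonal change of variables, there is $\epsilon_0>0$ for which the following holds. Let $\mathcal C$ be the class of maps
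\[
(\x,t)=\Phi(\y,s)=\bigl(\varphi(\y),\,s+r(\y)\bigr)
\]
such that
\begin{enumerate}[(a)]
\item the set $V=\varphi((0,1)^n)$ lies in $(-\epsilon,\epsilon)^n$ for some $\epsilon<\epsilon_0$, and misses the coordinate hyperplanes;
\item $\varphi$ is a coordinate system on $(0,1)^n$, so that $V$ is open and connected and $\0\in\overline V$;
\item $r$ is a real-valued fractional power series on $(0,1)^n$ with $r(\0)=0$;
\item if $q_i(\y)$ are the roots in $s$ of $F\circ\Phi$ that vanish at $\y=\0$, and $\mathcal A=\{q_i,\re q_i\}_i$, then each element of $\mathcal A$, and each difference of two elements of $\mathcal A$, is identically zero or fractional normal crossings.
\end{enumerate}
Then there is an algorithm producing a finite set $\mathcal C^*\subseteq\mathcal C$ such that
\[
\mu_0(F)=\inf_{\Phi\in\mathcal C}\delta_0(F;\Phi)=\min_{\Phi\in\mathcal C^*}\delta_0(F;\Phi).
\]
For each $\Phi\in\mathcal C^*$, the function $r(\y)$ is the real part of a root in $t$ of $F(\varphi(\y),t)$.
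\end{theorem}

Let $\mathcal C_1$ be the class defined by (a)--(c) alone, and let $\mathcal C_\infty$ be the class of all coordinate systems on $(0,1)^{n+1}$. Restricting to $0<s<1$, we have $\mathcal C\subseteq\mathcal C_1\subseteq\mathcal C_\infty$.

\begin{theorem}\label{thm2}
$\mu_0(F)=\inf_{\Phi\in\mathcal C_1}\delta_0(F;\Phi)=\inf_{\Phi\in\mathcal C_\infty}\delta_0(F;\Phi)$.
\end{theorem}

\noindent{\bf Notation and terminology:}
\begin{enumerate}[1.]
\item Fractional power series, fractional normal crossings and coordinate systems are defined in \S\ref{subsec-defs}, and $\delta_0$ in \S\ref{sec-newton}.
\item The last sentence of Theorem \ref{thm1} is worded in \cite{CGP} in terms of $F\circ\Phi$. The root meant is the one before the shear, as the construction in \cite[\S7]{CGP} shows, and we have stated it that way.
\item As in \cite{CGP}, an algorithm is a finite explicit procedure whose steps are operations on analytic functions, including deciding whether one vanishes identically.
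\end{enumerate}

\noindent{\bf Remarks:}
\begin{enumerate}[1.]
\item The main simplification is the choice of the auxiliary function $\Lambda$ in \S\ref{subsec-Lambda}. In \cite{CGP} one resolves a multiple of the discriminant, and then resolves a second function on each resulting piece to control the real parts of the roots. But the real part of a root is the half-sum of that root and its conjugate, so a discriminant of the half-sums does both jobs at once. The induction hypothesis is then used once, for one germ at the origin. We never compose two resolutions, and we need neither the induction on the order of vanishing nor the re-localization at new points that occur in \cite{BM,G1}.
\item The remaining savings come from three elementary lemmas. Lemma \ref{lem-nearest} replaces the separate treatment of real and nonreal roots in \cite[\S5]{CGP}. Lemma \ref{lem-order} replaces the towers of horns of \cite[\S4]{CGP}; Theorem \ref{thm1} does not ask for that description of the sets $V$, and we do not recover it. Lemma \ref{lem-lower} replaces the theory of monotone edge paths and the integral computations of \cite[\S\S3, 7]{CGP}.
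\item The ingredients are not new. The overall scheme is Jung's, as developed in \cite{Su,Pa,CGP}, and Theorem \ref{thm-res} is a variant of the main theorems of \cite{G1,G2}. The monodromy step in Proposition \ref{prop-roots} is the usual proof of the analytic Jung--Abhyankar theorem; see \cite{Ju} and \cite[Proposition 2.1]{PR}. Lemma \ref{lem-factor} and its proof are in \cite[Lemma 2.1]{G1}. Monomial substitutions are used in \cite{Va,G1} and \cite[Lemma 3.1]{G2}, and the scaling argument for Proposition \ref{prop-upper} is standard. Centering at real parts of roots is familiar from \cite{PS,PSS,CGP} and from the preparation theorems of \cite{LR,Pa}. Equations for sums and differences of roots are classical, as is the use of a first nonvanishing generalized discriminant \cite[Appendix II]{PP}. What we have not seen elsewhere is the use of half-sums to close the induction in a single pass.
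\end{enumerate}

\subsection{Layout}
\S\ref{sec-prelim} contains the definitions and the textbook facts we use. \S\ref{sec-newton} gives two estimates involving the Newton distance, and \S\ref{sec-charts} introduces the charts. The resolution is carried out in \S\ref{sec-res} and illustrated in \S\ref{sec-example}. Theorems \ref{thm1} and \ref{thm2} are proved in \S\ref{sec-proof}.

\section{A brief review of analytic functions on a cube}\label{sec-prelim}

\subsection{Definitions}\label{subsec-defs}
Let $\OO_n$ be the ring of complex-valued functions that are real-analytic near $[0,1]^n$, two being identified if they agree on $[0,1]^n$. By the identity theorem it is an integral domain. Its \emph{units} are the elements with no zero on $[0,1]^n$. An element is \emph{normal crossings} if it equals $\w^\alpha u(\w)$ with $u$ a unit and $\alpha\in\mathbb Z_{\ge0}^n$, where $\alpha=\0$ is allowed. Such an element has no zero on $(0,1)^n$.

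\begin{definition}
A \emph{fractional power series} on $(0,1)^n$ is a function $g(y_1^{1/M},\dots,y_n^{1/M})$ with $g\in\OO_n$ and $M$ a positive integer. The Taylor series of $g$ gives its convergent \emph{Puiseux expansion} at the origin. It is a \emph{unit} if $g$ is, and \emph{fractional normal crossings} if $g$ is normal crossings and $g(\0)=0$.

A \emph{coordinate system} on $(0,1)^n$ is an injective map $\varphi:(0,1)^n\to\R^n$ whose entries are fractional power series vanishing at $\0$ and whose Jacobian is a unit.
\end{definition}

\subsection{Standard facts}\label{subsec-facts}
Besides basic facts on covering spaces and convex sets, we quote only the following. The first two are in \cite{GR} and the third in \cite[Ch.~7]{Sch}.
\begin{itemize}
\item (Weierstrass) If $F$ is holomorphic near the origin of $\C^{n+1}$ and $F(\0,\cdot)$ has a zero of finite order $m\geq1$ at $0$, then $F=uP$ near the origin. Here $u$ is holomorphic and nonvanishing, and $P$ is a monic polynomial of degree $m$ in $t$, with coefficients holomorphic in $\x$, such that $P(\0,t)=t^m$.
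\item (Riemann) A bounded holomorphic function on the complement of the coordinate hyperplanes in an open set $\Omega\subseteq\C^n$ extends holomorphically to $\Omega$.
\item (Minkowski, Carath\'eodory) A rational polyhedral cone with nonempty interior in $\R^n$ is a finite union of cones, each spanned by $n$ linearly independent integer vectors.
\end{itemize}

\subsection{Two elementary lemmas}
\begin{lemma}\label{lem-factor}
If $f,g\in\OO_n$ and $fg$ is normal crossings, then so are $f$ and $g$.
\end{lemma}
\begin{proof}
Write $fg=\w^\alpha u$ and induct on $|\alpha|$. If $\alpha=\0$, both factors are units. If $\alpha_j>0$, then $fg$ vanishes on the face $w_j=0$. By the identity theorem one factor, say $f$, vanishes on that whole face. Then $f/w_j\in\OO_n$, and the induction hypothesis applies to $(f/w_j)g$.
\end{proof}

\begin{lemma}\label{lem-nearest}
Let $r_1,\dots,r_m\in\C$ and $t\in\R$. If $a$ is nearest to $t$ among $\re r_1,\dots,\re r_m$, then
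\[
3|t-r_i|\ge|t-a|+|a-r_i|\qquad\text{for all } i.
\]
\end{lemma}
\begin{proof}
We have $|t-a|\le|t-\re r_i|\le|t-r_i|$, and hence $|a-r_i|\le2|t-r_i|$.
\end{proof}

\section{Newton polyhedra and two estimates}\label{sec-newton}

Let $G(\z)=\sum a_\kappa\z^\kappa$ be a nonzero convergent Puiseux expansion in $n+1$ variables with no constant term. Its \emph{Newton polyhedron} $\NP(G)$ is the convex hull of the orthants $\kappa+\R^{n+1}_{\ge0}$ with $a_\kappa\ne0$. Its \emph{Newton distance} is
\[
d_0(G):=\inf\{d:(d,\dots,d)\in\NP(G)\}\in(0,\infty).
\]
For $\Phi\in\mathcal C_\infty$, the function $F\circ\Phi$ has such an expansion, which is nonzero because $\Phi$ is an open map. The \emph{Newton exponent} is $\delta_0(F;\Phi):=1/d_0(F\circ\Phi)$.

\begin{proposition}\label{prop-upper}
$\mu_0(F)\le\delta_0(F;\Phi)$ for every $\Phi\in\mathcal C_\infty$.
\end{proposition}
\begin{proof}
Put $G=F\circ\Phi$ and $d=d_0(G)$. The convex set $\NP(G)$ has a supporting hyperplane at its boundary point $(d,\dots,d)$. Since $\NP(G)$ is stable under adding nonnegative vectors, this gives $\omega\in\R^{n+1}_{\ge0}$ with $\sum\omega_j=1$ and $\omega\cdot\kappa\ge d$ on $\NP(G)$.

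Let $U$ be any small neighborhood of the origin. Choose $c\in(0,1)$ so small that $\Phi$ maps $(0,c)^{n+1}$ into $U$ and the expansion of $G$ converges absolutely to $G$ on $(0,c]^{n+1}$. For $0<\lambda<1$, the box $\prod_j(0,c\lambda^{\omega_j})$ has volume $c^{n+1}\lambda$, and on it
\[
|G|\le\sum|a_\kappa|\,c^{|\kappa|}\lambda^{\omega\cdot\kappa}\le C\lambda^d .
\]
As $\Phi$ is injective with Jacobian bounded away from zero, $\int_U|F|^{-\mu}\ge c_\mu\lambda^{1-\mu d}$ with $c_\mu>0$ independent of $\lambda$. If $\mu>1/d$, letting $\lambda\to0$ shows that the integral is infinite.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $G(\y,s)=v(\y,s)\prod_{i=1}^m(s-q_i(\y))$, where $v$ is a nonzero convergent Puiseux expansion and each $q_i$ is zero or fractional normal crossings. Then there is $c>0$ such that
\[
\prod_{i=1}^m\bigl(|s|+|q_i(\y)|\bigr)\ge c\,\bigl(y_1\cdots y_n|s|\bigr)^{d_0(G)}
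\qquad\text{for }\y\in(0,1)^n,\ 0<|s|<1 .
\]
\end{lemma}
\begin{proof}
Say $q_i=(\text{unit})\,\y^{\gamma_i}$ for $i\le k$ and $q_i=0$ for $i>k$. The left side is at least a constant times
\[
H:=|s|^{m-k}\prod_{i\le k}\bigl(|s|+\y^{\gamma_i}\bigr).
\]
Fix $\z=(\y,|s|)\in(0,1)^{n+1}$ and let $K=\{\kappa\in\R^{n+1}:\z^\kappa\le H\}$. Taking logarithms, we see that $K$ is a closed half-space, stable under adding nonnegative vectors. It contains the exponent of every monomial obtained by multiplying out $H$. Every exponent in the expansion of $G$ is one of these plus a nonnegative vector. So $K$ contains the closure of $\NP(G)$, and in particular the point $(d_0(G),\dots,d_0(G))$.
\end{proof}

\section{Charts and monomial maps}\label{sec-charts}

\begin{definition}
A \emph{chart} is a map $\sigma:[0,1]^n\to\R^n$ with entries in $\OO_n$ such that $\sigma(\0)=\0$, $\sigma$ is injective on $(0,1)^n$, and $\det D\sigma$ is normal crossings. An \emph{atlas in $U$} is a finite set of charts such that the union of the images $\sigma([0,1]^n)$ is a neighborhood of the origin contained in $U$. The images may overlap.
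\end{definition}

An invertible $n\times n$ matrix $A$ with nonnegative integer entries defines a \emph{monomial map} $\y=\pi_A(\w)$ by $y_i=\prod_jw_j^{A_{ij}}$. This map fixes $\0$ and sends $[0,1]^n$ into itself. It sends $(0,1)^n$ injectively into itself, because there it is the linear map $A$ in the variables $-\log w_j$. Moreover
\[
\y^\alpha=\w^{A^{T}\alpha},\qquad \det D\pi_A=(\det A)\,\frac{y_1\cdots y_n}{w_1\cdots w_n},
\]
and the last quotient is a monomial in $\w$ since no column of $A$ is zero. So composition with $\pi_A$ takes normal crossings to normal crossings, and charts to charts.

\begin{lemma}\label{lem-order}
Let $g_1,\dots,g_k\in\OO_n$ be normal crossings. There are finitely many monomial maps $\pi$, whose images cover $[0,1]^n$, such that for each $\pi$ and all $i,j$, one of $g_i\circ\pi$ and $g_j\circ\pi$ divides the other in $\OO_n$.
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the exponent of $g_i$. The hyperplanes $(\alpha_i-\alpha_j)\cdot\xi=0$, for $\alpha_i\ne\alpha_j$, cut $\R^n_{\ge0}$ into finitely many rational polyhedral cones with nonempty interior. Write each as a finite union of cones spanned by $n$ independent integer vectors, and take each such $n$-tuple as the columns of a matrix $A$.

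The form $(\alpha_i-\alpha_j)\cdot\xi$ does not change sign on the columns of $A$. Hence the entries of $A^T\alpha_i-A^T\alpha_j$ are all $\ge0$ or all $\le0$, which is the divisibility claimed. The cones cover $\R^n_{\ge0}$, so the sets $\pi_A([0,1]^n)$ cover $(0,1]^n$. Being compact, they cover $[0,1]^n$.
\end{proof}

\section{The resolution algorithm}\label{sec-res}

\subsection{The main result}
\begin{theorem}\label{thm-res}
Let $f\not\equiv0$ be a complex-valued real-analytic function on a connected neighborhood $U$ of the origin in $\R^n$. There is an atlas in $U$ such that $f\circ\sigma$ is normal crossings for each of its charts $\sigma$.
\end{theorem}

\subsection{The auxiliary function $\Lambda$}\label{subsec-Lambda}
Let $F$ be as in \S\ref{sec-intro}. Rotate so that $F(\0,\cdot)\not\equiv0$, and write $F=uP$ by the Weierstrass theorem, with $P$ of degree $m$. Choose first $\eta\in(0,\frac12)$ and then a polydisc $B=\{\x\in\C^n:|x_j|<\epsilon_0\text{ for all }j\}$, both as small as we please, so that
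\begin{itemize}
\item $F=uP$ on $B\times\{|t|<2\eta\}$, with $|u|$ bounded away from zero there;
\item all roots of $P(\x,\cdot)$ have modulus less than $\eta$ when $\x\in B$.
\end{itemize}
Put $P^*(\x,t)=\overline{P(\bar\x,\bar t)}$, another monic polynomial with holomorphic coefficients on $B$. For $\x\in B$, let $\rho_1,\dots,\rho_m$ be the roots of $P(\x,\cdot)$ and $\rho_{m+1},\dots,\rho_{2m}$ those of $P^*(\x,\cdot)$, with multiplicity. We call the $(2m)^4$ numbers $\rho_i+\rho_j-\rho_k-\rho_l$ the \emph{gaps} at $\x$, and set
\[
R(\x,T):=\prod_{i,j,k,l=1}^{2m}\bigl(T+\rho_i+\rho_j-\rho_k-\rho_l\bigr).
\]
This is symmetric in the $\rho_i$. Its coefficients are therefore polynomials in the coefficients of $PP^*$, and so are holomorphic on $B$. We define $\Lambda$ to be the lowest coefficient that is not identically zero:
\begin{equation}\label{def-Lambda}
R(\x,T)=\Lambda(\x)\,T^e+(\text{higher powers of }T),\qquad\Lambda\not\equiv0 .
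\end{equation}
Thus at least $e$ gaps vanish at every point of $B$, and exactly $e$ vanish where $\Lambda\ne0$. By the identity theorem, $\Lambda\not\equiv0$ on $B_\R:=B\cap\R^n$.

\subsection{Ingredients of the proof}
\begin{lemma}\label{lem-cover}
Near any point $\x^0\in B$ with $\Lambda(\x^0)\ne0$, the distinct roots of $P$ are holomorphic functions of $\x$ with constant multiplicities.
\end{lemma}
\begin{proof}
For $\x$ near $\x^0$, number the roots so that each $\rho_i(\x)$ is close to $\rho_i(\x^0)$. Gaps that are nonzero at $\x^0$ are then nonzero at $\x$. Since at least $e$ gaps vanish at $\x$, the $e$ gaps that vanish at $\x^0$ must all vanish at $\x$. Taking $j=l$, we find that roots which coincide at $\x^0$ also coincide at $\x$. So a root of $P(\x^0,\cdot)$ of multiplicity $\nu$ continues to a single root of multiplicity $\nu$. This is a simple zero of $\partial_t^{\nu-1}P$, hence holomorphic by the implicit function theorem.
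\end{proof}

\begin{proposition}\label{prop-roots}
Let $\sigma$ be a chart with image in $B_\R$ such that $\Lambda\circ\sigma$ is normal crossings. Put $N=m!$ and $\tau(\w)=\sigma(w_1^N,\dots,w_n^N)$, a chart with the same image. Then
\begin{equation}\label{eq-roots}
P(\tau(\w),t)=\prod_{i=1}^m\bigl(t-r_i(\w)\bigr),\qquad r_i\in\OO_n,\quad r_i(\0)=0,
\end{equation}
and the difference of any two of the functions $r_1,\dots,r_m,\re r_1,\dots,\re r_m$ is zero or normal crossings.
\end{proposition}
\begin{proof}
Choose a convex open set $D\subset\C$ containing $[0,1]$, so thin that $\sigma$ extends to a holomorphic map $D^n\to B$ and the unit factor of $\Lambda\circ\sigma$ extends to $D^n$ without zeros. By Lemma \ref{lem-cover}, the distinct roots of $P(\sigma(\cdot),t)$ form a covering space of $(D\setminus\{0\})^n$ with at most $m$ sheets.

Choose a convex open set $E\supset[0,1]$ that is mapped into $D$ by $\zeta\mapsto\zeta^N$. Both $(E\setminus\{0\})^n$ and $(D\setminus\{0\})^n$ have fundamental group $\mathbb Z^n$, and the power map induces multiplication by $N$. The $N$th power of any permutation of the sheets is the identity, so the covering becomes trivial when pulled back to $(E\setminus\{0\})^n$. The roots of $P(\tau(\w),\cdot)$ are thus single-valued holomorphic functions there. They are bounded by $\eta$, so they extend to $E^n$ by Riemann's theorem. This gives \eqref{eq-roots}, with $r_i(\0)=0$ because $P(\0,t)=t^m$.

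For real $\w$, the roots of $P^*(\tau(\w),\cdot)$ are the conjugates $\overline{r_i(\w)}$, and these also belong to $\OO_n$. Taking $\rho_i=r_i$ and $\rho_{m+i}=\overline{r_i}$ makes every gap an element of $\OO_n$. Now consider the lowest nonzero coefficient of $R(\tau(\w),T)\in\OO_n[T]$. By \eqref{def-Lambda} it is $\Lambda\circ\tau$, which is normal crossings. Since $\OO_n$ is an integral domain, it is also the product of the nonzero gaps. By Lemma \ref{lem-factor}, each nonzero gap is normal crossings. Finally,
\[
2r_i=\rho_i+\rho_i\qquad\text{and}\qquad2\re r_i=\rho_i+\rho_{m+i},
\]
so each difference in the statement is half of a gap.
\end{proof}

\subsection{Proof of Theorem \ref{thm-res}}
If $n=1$, or if $f(\0)\ne0$, the charts $\w\mapsto(\pm\epsilon w_1,\dots,\pm\epsilon w_n)$ with $\epsilon$ small will do. Assume the theorem in dimension $n$, and let $f=F$ be a function of $n+1$ variables vanishing at the origin. Orthogonal maps take atlases to atlases, so we may use the setting of \S\ref{subsec-Lambda}, with $B_\R\times[-\eta,\eta]\subseteq U$.

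\smallskip
\noindent\emph{Step 1: the base.} Apply the induction hypothesis to $\Lambda$ on $B_\R$, and then Proposition \ref{prop-roots} to each chart. This yields an atlas in $B_\R$ whose charts $\tau$ satisfy the conclusions of that proposition. Fix one such $\tau$. It suffices to write $\tau([0,1]^n)\times[-\eta,\eta]$ as a finite union of images of charts in which $F$ is normal crossings.

\smallskip
\noindent\emph{Step 2: cutting midway between real parts.} The distinct functions among the $\re r_i$ have differences that do not vanish on $(0,1)^n$. We may therefore list them as $a_1,\dots,a_L$, with $-\eta<a_1\le\dots\le a_L<\eta$ on $[0,1]^n$. Put
\[
b_0=-\eta,\qquad b_k=\tfrac12(a_k+a_{k+1})\quad(0<k<L),\qquad b_L=\eta .
\]
For each $k\in\{1,\dots,L\}$ and each $b\in\{b_{k-1},b_k\}$, let $h=b-a_k$ and
\[
\psi(\w,z)=\bigl(\tau(\w),\,a_k(\w)+z\,h(\w)\bigr),\qquad(\w,z)\in[0,1]^{n+1}.
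\]
The function $h$ is a unit or half of a nonzero difference of real parts, so it is normal crossings. Hence $\psi$ is injective on the open cube, and $\det D\psi=h\det D\tau$ is normal crossings. Since also $a_k(\0)=0$, the map $\psi$ is a chart. The images of these $2L$ charts have union $\tau([0,1]^n)\times[-\eta,\eta]$.

Fix $\psi$, and put $p=zh$ and $p_i=a_k-r_i$. Then $p$ is normal crossings, and each $p_i$ is zero or normal crossings. By construction, $a_k$ is nearest to $a_k+p$ among the $\re r_i$. So \eqref{eq-roots} and Lemma \ref{lem-nearest} give
\begin{equation}\label{eq-nocancel}
F\circ\psi=(u\circ\psi)\prod_{i=1}^m(p+p_i),\qquad 3|p+p_i|\ge|p|+|p_i|\quad\text{on }[0,1]^{n+1}.
\end{equation}

\smallskip
\noindent\emph{Step 3: ordering the monomials.} Apply Lemma \ref{lem-order}, in dimension $n+1$, to $p$ and the nonzero $p_i$. The resulting charts $\psi\circ\pi$ together have the same image as $\psi$. For each $\pi$ and each $i$, we can write
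\[
(p+p_i)\circ\pi=g\,(1+g'),\qquad g'\in\OO_{n+1},
\]
where $g$ is normal crossings and equals $p\circ\pi$ or $p_i\circ\pi$. By \eqref{eq-nocancel}, $|1+g'|\ge\frac13$ on the open cube, and hence on the closed cube. So $1+g'$ is a unit. Since $u\circ\psi\circ\pi$ is a unit too, $F\circ\psi\circ\pi$ is normal crossings. \qed

\section{An example}\label{sec-example}

In \cite[\S6.2]{CGP}, the need for a second resolution is shown by
\[
F=(t-r_1)(t-r_2),\qquad r_1=x_1,\quad r_2=x_1+x_1x_2(x_2-x_1-i).
\]
The discriminant $(r_1-r_2)^2$ is already normal crossings, but $\re r_2-\re r_1=x_1x_2(x_2-x_1)$ is not. Here the gaps have the form $x_1x_2\bigl((a+b)(x_2-x_1)+(b-a)i\bigr)$ with $a,b$ integers, and $a=b=1$ occurs. So on $\R^2$ our function $\Lambda$ is a nonvanishing multiple of $(x_1x_2)^{k}(x_2-x_1)^{l}$, with $k,l>0$. It detects the diagonal $x_1=x_2$, which the discriminant misses, and one resolution suffices.

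\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec-proof}

We use the orthogonal coordinates and the constants $\eta,\epsilon_0$ of \S\ref{subsec-Lambda}.

\subsection{Construction of $\mathcal C^*$}
Apply Theorem \ref{thm-res} to $x_1\cdots x_n\Lambda$ on $B_\R=(-\epsilon_0,\epsilon_0)^n$. By Lemma \ref{lem-factor}, $\Lambda\circ\sigma$ and the entries of $\sigma$ are normal crossings for each chart $\sigma$. Let $\tau$ and $r_1,\dots,r_m$ be given by Proposition \ref{prop-roots}, and write $\det D\tau=\w^\beta v(\w)$ with $v$ a unit. Substitute
\[
w_j=y_j^{1/(\beta_j+1)},\qquad\varphi(\y):=\tau(\w).
\]
This substitution is a bijection of the open cube, and it turns elements of $\OO_n$ into fractional power series. It turns units into units, and normal crossings vanishing at $\0$ into fractional normal crossings. By the chain rule,
\[
\det D\varphi=v(\w)\prod_j(\beta_j+1)^{-1}
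\]
is a unit. Regarding the $r_i$ as functions of $\y$, let $\mathcal C^*$ consist of the maps
\[
\Phi(\y,s)=\bigl(\varphi(\y),\,s+\re r_k(\y)\bigr),
\]
one for each chart $\sigma$ and each $k\in\{1,\dots,m\}$.

These maps belong to $\mathcal C$. Condition (a) holds because $\tau([0,1]^n)$ is a compact subset of $B_\R$ and the entries of $\tau$ have no zero on the open cube. Conditions (b) and (c) have just been checked. For (d), note that
\begin{equation}\label{eq-sheared}
F\circ\Phi=(u\circ\Phi)\prod_{i=1}^m\bigl(s-q_i(\y)\bigr),\qquad q_i=r_i-\re r_k .
\end{equation}
Every element of $\mathcal A$, and every difference of two of them, is therefore one of the differences in Proposition \ref{prop-roots}, and vanishes at $\0$.

The construction is the promised algorithm. Starting from $f_n=x_1\cdots x_n\Lambda$, let $f_{j-1}$ be the auxiliary function of $f_j$, and stop on reaching a function that has one variable or is nonzero at the origin. Then go back up by Steps 1--3 of \S\ref{sec-res}, and finish as above. At most $n$ Weierstrass preparations are used in all.

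\subsection{Conclusion of the proof}
Let $W$ be the union of the images $\tau([0,1]^n)$, a neighborhood of $\0$ in $\R^n$. The faces of the cube have images of measure zero. So for almost every $(\x,t)\in W\times[-\eta,\eta]$ we have $\x=\varphi(\y)$ for one of our maps $\varphi$ and some $\y\in(0,1)^n$.

Choose $k$ so that $\re r_k(\y)$ is nearest to $t$, and let $\Phi\in\mathcal C^*$ be the corresponding map. Then $(\x,t)=\Phi(\y,s)$ with $|s|<2\eta<1$. By \eqref{eq-sheared} and Lemmas \ref{lem-nearest} and \ref{lem-lower},
\[
|F(\x,t)|\ge c\prod_{i=1}^m\bigl(|s|+|q_i(\y)|\bigr)\ge c'\bigl(y_1\cdots y_n|s|\bigr)^{1/\delta_0(F;\Phi)},
\]
with $c,c'>0$ independent of the point. The Jacobians of the maps $\Phi$ are bounded, so for $\mu>0$,
\[
\int_{W\times[-\eta,\eta]}|F|^{-\mu}\le C_\mu\sum_{\Phi\in\mathcal C^*}\int_{(0,1)^n\times(-1,1)}\bigl(y_1\cdots y_n|s|\bigr)^{-\mu/\delta_0(F;\Phi)}\,d\y\,ds .
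\]
The right side is finite when $\mu<\min_{\Phi\in\mathcal C^*}\delta_0(F;\Phi)$. Together with Proposition \ref{prop-upper} and the inclusions $\mathcal C^*\subseteq\mathcal C\subseteq\mathcal C_1\subseteq\mathcal C_\infty$, this gives
\[
\mu_0(F)\le\inf_{\mathcal C_\infty}\delta_0\le\inf_{\mathcal C_1}\delta_0\le\inf_{\mathcal C}\delta_0\le\min_{\mathcal C^*}\delta_0\le\mu_0(F).
\]
Equality holds throughout, which proves both theorems. \qed

\end{document}
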